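\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tra}{^{\intercal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Improved bounds on the number of 2-level polytopes, cones and configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorini, Macchia and Pashkovich proved that there are at most $2^{O(d^2\log d)}$ inequivalent $2$-level $d$-polytopes. We show that at most $2^{O(d^2\log\log n)}$ of them have $n$ or fewer vertices. This is their bound when $n=2^d$, and the exponent has smaller order whenever $\log n=d^{o(1)}$. A version for cones refines their bound in the same way. The proof places a Voronoi cell inside the cone and then applies the reverse Minkowski theorem.

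With no restriction on size, we bound the number of $2$-level $d$-polytopes, $d$-cones and $d$-configurations by $2^{(3/8+o(1))d^2\log d}$. For configurations, the constant $3/8$ cannot be lowered below $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

A polytope is \emph{$2$-level} if each facet-defining inequality can be scaled so that its slack at every vertex is $0$ or $1$. How many bits are needed to describe such a polytope in dimension $d$, up to affine equivalence? Fiorini, Macchia and Pashkovich~\cite{FMP} showed that the answer lies between $\Omega(d^2)$ and $O(d^2\log d)$, and asked for the gap to be closed. We show that the factor $\log d$ can be replaced by $\log\log n$, where $n\le 2^d$ is the number of vertices.

\subsection{Motivation}

The class of $2$-level polytopes contains order polytopes, Hanner polytopes and stable set polytopes of perfect graphs. Bohn et al.~\cite{Bohn} enumerated it in small dimensions and conjectured that it has $2^{\mathrm{poly}(d)}$ members. This conjecture was proved in~\cite{FMP}, with the bound $2^{O(d^2\log d)}$ for both polytopes and cones.

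The same paper gives the bound $2^{O(d^2\log^3d)}$ for the more general \emph{$2$-level configurations}. These correspond to the maximal $0/1$-matrices of rank $d$ without repeated rows or columns, to which the log-rank conjecture reduces. The size of a single such matrix was later bounded sharply by Kupavskii and Weltge~\cite{KW}; see also Kupavskii and Tsarev~\cite{KT}.

The upper bounds of~\cite{FMP} encode a configuration by a sum of $O(d^2)$ integer matrices of rank one, which identifies a face of the correlation cone. Faces of the metric cone have been counted in a similar way by Cizma and Linial~\cite{CL}, sharpening a bound of Graham, Yao and Yao~\cite{GYY}. There the summands are sparse, and no logarithm is lost. We keep the encoding of~\cite{FMP}, and use a Euclidean norm adapted to the configuration as a substitute for sparsity.

\subsection{Contribution and outline}

A full-dimensional pointed cone $K\subseteq\R^d$ is \emph{$2$-level} if its extreme rays have generators $v\in V$ and its facets have inner normals $u\in U$ with $\ip uv\in\{0,1\}$ for all $u,v$. We call $K$ \emph{$\kappa$-balanced} if, for some such choice, there is a linear function $\varphi$ with $1\le\varphi(v)\le\kappa$ for all $v\in V$. The cone over a $2$-level polytope is $1$-balanced. Every $2$-level $d$-cone is $d$-balanced, as one sees by summing $d$ linearly independent facet normals.

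\begin{thm}\label{thm:few}
For all $n\ge d$ and $\kappa\ge1$, the $\kappa$-balanced $2$-level $d$-cones with at most $n$ extreme rays form at most $(\kappa\log n)^{O(d^2)}$ linear equivalence classes. In particular, the $2$-level $d$-polytopes with at most $n$ vertices form at most
\[
2^{O(d^2\log\log n)}
\]
affine equivalence classes.
\end{thm}

Taking $\kappa=d$ and $n=2^d$ recovers \cite[Theorem~1]{FMP}. For polytopes with polynomially or quasi-polynomially many vertices we get $2^{O(d^2\log\log d)}$, while $d^2$ vertices already allow $2^{\Omega(d^2)}$ classes. By duality, the bound $(\kappa\log n)^{O(d^2)}$ also holds for $2$-level polytopes with at most $n$ facets that contain a point at which all facet slacks agree up to a factor $\kappa$. Centrally symmetric $2$-level polytopes have such a point with $\kappa=1$.

The method also applies at both ends of the range of volumes. Let $\vol(P)$ be the volume of $P$, normalized so that the affine lattice generated by its vertices has determinant~$1$. For a $2$-level $d$-polytope, $1/d!\le\vol(P)\le1$.

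\begin{thm}\label{thm:vol}
For every $h\ge2$, the $2$-level $d$-polytopes with $\vol(P)\le h^d/d!$ or $\vol(P)\ge h^{-d}$ form at most $(h\log d)^{O(d^2)}$ affine equivalence classes.
\end{thm}

Our last result has no extra hypothesis, and improves both main theorems of~\cite{FMP}.

\begin{thm}\label{thm:conf}
There are at most $2^{(3/8+o(1))d^2\log d}$ linear equivalence classes of $2$-level $d$-configurations. The same bound holds for $2$-level $d$-cones and, up to affine equivalence, for $2$-level $d$-polytopes.
\end{thm}

These results do not decide whether the number of all $2$-level $d$-polytopes is $2^{O(d^2)}$.

Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:lower} gives lower bounds for comparison. They show that Theorem~\ref{thm:few} has no analogue for configurations, and that the constant in Theorem~\ref{thm:conf} is within a factor $3/2$ of the best possible for configurations. Section~\ref{sec:count} contains the counting lemma behind all three theorems. We prove Theorems~\ref{thm:few} and~\ref{thm:vol} in Section~\ref{sec:cones}, and Theorem~\ref{thm:conf} in Section~\ref{sec:conf}.

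\section{Preliminary definitions and results}\label{sec:prelim}

Logarithms have base $2$, the dimension $d$ is large, and all implied constants are absolute. We put
\[
N\coloneqq\binom{d+1}{2},\qquad \sigma\coloneqq\sqrt{2d}.
\]
For $B\subseteq\R^d$, let $B^\circ$ be the set of all $a\in\R^d$ with $\ip ab\in\{0,1\}$ for every $b\in B$. A \emph{$2$-level $d$-configuration} is a pair $(A,B)$ of spanning subsets of $\R^d$ with $A=B^\circ$ and $B=A^\circ$. Two configurations are \emph{linearly equivalent} if an invertible linear map carries one set $B$ onto the other.

We call $B$ \emph{binary} if both $B$ and $B^\circ$ span $\R^d$. Using $d$ independent elements of $B^\circ$ as coordinates, we may then assume $B\subseteq\{0,1\}^d$. In particular, $B$ generates a lattice $\Z B$.

If $K$ is a $2$-level cone with $U,V$ as above, then $V\subseteq V^{\circ\circ}\subseteq U^\circ\subseteq K$. So the configuration $(V^\circ,V^{\circ\circ})$ determines $K$. A $2$-level $d$-polytope is determined up to affine equivalence by its $0/1$ slack matrix, hence by the linear equivalence class of the $(d+1)$-cone over it. Thus upper bounds pass from configurations to cones, and from cones to polytopes.

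A $2$-level cone, given with $U$ and $V$, is \emph{standard} if $U$ contains the unit vectors and $\Z V=\Z^d$. In that case $V\subseteq\{0,1\}^d$ and $\Z U=\Z^d$. The next lemma is the simplicial core argument of~\cite{Bohn,FMP}.

\begin{lem}\label{lem:standard}
Every $2$-level cone becomes standard after a linear change of coordinates.
\end{lem}

\begin{proof}
Take a flag of faces $\{0\}=F_0\subset\dots\subset F_d=K$. Choose $v_i\in V$ in $F_i\setminus F_{i-1}$, and choose $u_i\in U$ vanishing on $F_{i-1}$ but not on $F_i$. The matrix $(\ip{u_i}{v_j})$ is triangular with unit diagonal. Use $u_1,\dots,u_d$ as coordinates.
\end{proof}

For a binary set $B$, choose $B_0\subseteq B$ such that the pairs $(bb\tra,b)$, $b\in B_0$, form a basis of the span of all pairs $(bb\tra,b)$, $b\in B$. Then $|B_0|\le N$, since in $0/1$ coordinates $b$ is the diagonal of $bb\tra$. We call
\[
M\coloneqq\sum_{b\in B_0}bb\tra,\qquad \mu\coloneqq\sum_{b\in B_0}b
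\]
the \emph{moments} of $B$. The following is the encoding of~\cite{FMP}.

\begin{lem}\label{lem:moments}
If $B$ is binary, then $B^\circ=\{a\in(\Z B)^* : a\tra Ma=\ip a\mu\}$, where $(\Z B)^*$ is the dual lattice.
\end{lem}

\begin{proof}
For $a\in(\Z B)^*$, every term of $a\tra Ma-\ip a\mu=\sum_{b\in B_0}(\ip ab^2-\ip ab)$ is nonnegative. If all terms vanish, then $\ip ab^2=\ip ab$ for all $b\in B$, because this equation is linear in $(bb\tra,b)$. The converse is clear.
\end{proof}

Our Euclidean norm comes from the exchange argument familiar from $D$-optimal design. For a finite spanning set $B$, fix $g_1,\dots,g_{2d}\in B$, with repetitions allowed, that maximize the determinant of
\[
G=G(B)\coloneqq\sum_{k=1}^{2d}g_kg_k\tra .
\]

\begin{lem}\label{lem:G}
We have $b\tra G^{-1}b\le1$ for all $b\in B$, and $a\tra Ga\le 2d$ for all $a\in B^\circ$.
\end{lem}

\begin{proof}
The second claim is immediate. Since $\sum_k g_k\tra G^{-1}g_k=d$, some $k$ has $g_k\tra G^{-1}g_k\le1/2$. Then $H\coloneqq G-g_kg_k\tra$ is positive definite, with $\det H\ge\frac12\det G$ and $H^{-1}\succeq G^{-1}$. By maximality,
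\[
\det G\ge\det(H+bb\tra)=(1+b\tra H^{-1}b)\det H\ge\tfrac12(1+b\tra G^{-1}b)\det G.\qedhere
\]
\end{proof}

We use Maurey's empirical method~\cite{Pisier} in the following form.

\begin{lem}\label{lem:maurey}
Let $Z$ be a subset of a Euclidean unit ball and let $r\ge1$ be an integer. Every $x\in\conv(Z)$ is within distance $r^{-1/2}$ of an average of $r$ elements of $Z$, repetitions allowed.
\end{lem}

\begin{proof}
Average $r$ independent samples from a distribution on $Z$ with mean $x$. The expected squared error is at most $1/r$.
\end{proof}

Finally, we need two results from the geometry of numbers. Below, sublattices may have any positive rank. The first result is the reverse Minkowski theorem.

\begin{thm}[Regev and Stephens-Davidowitz~\cite{RS}]\label{thm:RM}
If every sublattice of a lattice $L\subseteq\R^m$ has determinant at least $1$, then $\sum_{y\in L}e^{-\pi t^2\|y\|^2}\le3/2$ for $t=10(\log m+2)$.
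\end{thm}

The second is the canonical filtration of Stuhler~\cite{Stuhler} and Grayson~\cite{Grayson}; see also \cite[Section~2]{RS}. A lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$. The dual of a stable lattice is stable.

Every full-rank lattice $L\subseteq\R^d$ has a basis $w_1,\dots,w_d$, with Gram--Schmidt orthonormalization $f_1,\dots,f_d$, and numbers $R_1\ge\dots\ge R_d>0$ with the following property. Let $I$ be a \emph{block}, that is, a maximal set of indices on which $R_i$ is constant. Then the orthogonal projections of the vectors $R_iw_i$, $i\in I$, onto $\spn\{f_i:i\in I\}$ generate a stable lattice. We call $(R_i)$ the \emph{profile} of $L$ and $(f_i)$ an \emph{adapted frame}. We use three standard consequences.
\begin{enumerate}
\item[(P1)] For each block $I$ we have $\prod_{i\in I}\ip{w_i}{f_i}=\prod_{i\in I}R_i^{-1}$. Hence $\prod_iR_i=1/\det L$.
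\item[(P2)] Let $L_\rho$ be the orthogonal projection of $L$ onto $\spn\{f_i:R_i<\rho\}$. Then every sublattice of $\rho L_\rho$ has determinant at least $1$. Indeed, its determinant is at least the product of the determinants of the sublattices that it induces in the blocks.
\item[(P3)] The dual lattice $L^*$ has adapted frame $f_d,\dots,f_1$ and profile $R_d^{-1},\dots,R_1^{-1}$.
\end{enumerate}

Put $L^\dagger\coloneqq L^*/\sigma$, so that $L^{\dagger\dagger}=L$. By (P3), the profile of $L^\dagger$ consists of the numbers $\sigma/R_i$. We call $L$ \emph{admissible} if each of $L$ and $L^\dagger$ contains $d$ linearly independent vectors of length at most $1$. In that case Hadamard's inequality, applied to the last blocks of $L$ and $L^\dagger$, gives
\begin{equation}\label{eq:range}
1\le R_i\le\sigma\qquad\text{for all }i.
\end{equation}
For a binary set $B$, the lattice $L=G^{-1/2}\Z B$ is admissible. Indeed, by Lemma~\ref{lem:G} the sets $G^{-1/2}B\subseteq L$ and $\sigma^{-1}G^{1/2}B^\circ\subseteq L^\dagger$ lie in the unit ball.

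\section{Lower bounds}\label{sec:lower}

The lower bound of~\cite{FMP} persists for polytopes with few vertices.

\begin{prop}\label{prop:lowpoly}
There are $2^{\Omega(d^2)}$ affinely inequivalent $2$-level $d$-polytopes with at most $d^2$ vertices.
\end{prop}

\begin{proof}
By \cite[Section~3]{FMP}, bipartite graphs on $d$ nodes without isolated nodes give $2^{\Omega(d^2)}$ inequivalent stable set polytopes. Each has at most $d^2$ facets, namely $x_i\ge0$ for the nodes and $x_i+x_j\le1$ for the edges. All of these have slack $1/3$ at $(1/3,\dots,1/3)$. The polar about this point therefore has the transposed $0/1$ slack matrix. So the polars are $2$-level and pairwise inequivalent.
\end{proof}

For configurations, the same size restriction leaves many more possibilities.

\begin{prop}\label{prop:lowconf}
There are at least $2^{\frac14d^2\log d-O(d^2)}$ linearly inequivalent $2$-level $d$-configurations $(A,B)$ with $|B|\le d^2$.
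\end{prop}

\begin{proof}
Let $k=\lfloor d/2\rfloor$ and $m=d-k$, and choose linear orders $\prec_1,\dots,\prec_k$ on $[m]$. Let $C$ consist of the following linear forms in $(x,y)\in\R^m\times\R^k$, for all $s\in[k]$ and distinct $i,j\in[m]$:
\[
x_i,\qquad y_s,\qquad \sum_t y_t,\qquad \sum_t y_t-x_i,\qquad x_i-x_j+\sum_{t:\,j\prec_t i}y_t .
\]
The first four types force a point of $B\coloneqq C^\circ$ to be either $0$ or a $0/1$-vector with $y=e_s$ for some $s$. For $y=e_s$, the last type says exactly that $x_i\ge x_j$ whenever $i\prec_sj$. Thus $B$ consists of $0$ and the vectors $(\mathbf 1_S,e_s)$, where $S$ is a possibly empty initial segment of $\prec_s$.

Both $B$ and $C$ span $\R^d$, so $(B^\circ,B)$ is a configuration, and $|B|=k(m+1)+1\le d^2$. The $(m!)^k$ choices of orders give distinct sets $B\subseteq\{0,1\}^d$. A linear map is determined by the images of a basis taken from $B$, so each equivalence class contains at most $2^{d^2}$ of these sets.
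\end{proof}

\section{Counting moment matrices}\label{sec:count}

\begin{lem}\label{lem:count}
Let $L\subseteq\R^d$ be an admissible lattice with profile $(R_i)$, and use an adapted frame as coordinates. For $\tau\in(0,\infty]$, let
\[
D\coloneqq\{(i,j): 1\le i\le j\le d,\ R_iR_j\le\tau\}.
\]
Let $M$ range over all sums of at most $N$ matrices $bb\tra$ with $b\in L$ and $\|b\|\le1$. Then the restriction $(M_{ij})_{(i,j)\in D}$ takes at most
\[
(\log d)^{O(d^2)}\prod_{(i,j)\in D}R_i^2R_j
\]
values.
\end{lem}

\begin{proof}
Assume $\ell\coloneqq|D|\ge1$. For a symmetric matrix $X$, put $\Phi(X)\coloneqq(X_{ij}/R_i)_{(i,j)\in D}\in\R^\ell$. We cover the possible points $\Phi(M)$ by few balls, show that they lie in a lattice, and count the lattice points in each ball.

\smallskip
\emph{Step 1: the points $\Phi(M)$ are covered by $2^{O(d^2)}$ balls of radius $O(\sqrt N\log^2d)$.}
For each integer $c$ with $1\le2^c\le\sigma$, and each $b\in L$ with $\|b\|\le1$, define
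\[
z_c(b)\coloneqq\bigl(b_ib_j : 2^c\le R_i<2^{c+1},\ j\ge i\bigr).
\]
This vector has length at most $1$. As the profile is nonincreasing, it depends only on the projection of $b$ to $L_{2^{c+1}}$. By (P2) and Theorem~\ref{thm:RM}, that lattice has at most $2^{O(4^c\log^2d)}$ points in the unit ball. So $z_c$ takes at most this many values.

Let $M^{(c)}$ be the vector of entries of $M$ in the positions used by $z_c$. After padding with $b=0$, it is a sum of exactly $N$ values of $z_c$. Put $r_c\coloneqq\lceil N/(4^c\log^3d)\rceil$. By Lemma~\ref{lem:maurey}, there is a vector $Y^{(c)}$, equal to $N$ times an average of $r_c$ values of $z_c$, with
\[
\|M^{(c)}-Y^{(c)}\|^2\le N^2/r_c\le 4^cN\log^3d .
\]
By \eqref{eq:range}, the vectors $Y^{(c)}$ together define a symmetric matrix $Y$. There are $O(\log d)$ values of $c$, so $\|\Phi(M)-\Phi(Y)\|^2=O(N\log^4d)$. The logarithm of the number of possible matrices $Y$ is at most
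\[
\sum_cO(r_c4^c\log^2d)=\sum_cO\Bigl(\frac N{\log d}+4^c\log^2d\Bigr)=O(d^2).
\]

\smallskip
\emph{Step 2: the points $\Phi(M)$ lie in a lattice $\Gamma\subseteq\R^\ell$ with $1/\det\Gamma=\prod_{(i,j)\in D}R_i^2R_j$.}
Let $w_1,\dots,w_d$ be the basis of $L$ that defines the frame, and put $\beta_i\coloneqq\ip{w_i}{f_i}$. Every $M$ is an integer combination of the matrices
\[
W^{ii}\coloneqq w_iw_i\tra,\qquad W^{ij}\coloneqq w_iw_j\tra+w_jw_i\tra\quad(i<j).
\]
Let $\Gamma$ be generated by their images under $\Phi$. For $i'\le j'$, the $(i',j')$-entry of $W^{ij}$ vanishes unless $i'\le i$ and $j'\le j$, and the $(i,j)$-entry is $\beta_i\beta_j$. The set $D$ is closed under increasing the indices. Hence $\Phi(W^{ij})=0$ for $(i,j)\notin D$, and the other images form a triangular basis of $\Gamma$. This gives $\det\Gamma=\prod_D\beta_i\beta_j/R_i$.

Membership in $D$ depends only on the blocks of $i$ and $j$. So the exponent of $\beta_i$ in $\prod_D\beta_i\beta_j$ is constant on each block, and (P1) yields $\prod_D\beta_i\beta_j=\prod_D(R_iR_j)^{-1}$.

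\smallskip
\emph{Step 3: counting.}
Consider the vectors $\Phi(xy\tra+yx\tra)$ with $x,y\in L$ of length at most $1$. They lie in $\Gamma$, have length at most $2$ by \eqref{eq:range}, and span $\R^\ell$ by admissibility. So $\Gamma$ has covering radius at most $\sqrt\ell\le\sqrt N$. The Voronoi cells of the points of $\Gamma$ in one ball from Step~1 therefore lie in a ball of radius $\rho=O(\sqrt N\log^2d)$. The number of these points is at most
\[
\frac{(2\pi e\rho^2/\ell)^{\ell/2}}{\det\Gamma}\le\frac{(\log d)^{O(d^2)}}{\det\Gamma},
\]
where we used $(N/\ell)^{\ell}\le e^N$. Multiplying by the number of balls completes the proof.
\end{proof}

\section{Upper bounds for 2-level polytopes and cones}\label{sec:cones}

For a standard $2$-level cone we write $G\coloneqq G(V)$. We first count cones in terms of $\det G$.

\begin{lem}\label{lem:det}
For $\delta\ge1$, at most $\delta^{d+1}(\log d)^{O(d^2)}$ standard $2$-level $d$-cones satisfy $\det G\le\delta$ or $\det G\ge(2d)^d/\delta$.
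\end{lem}

\begin{proof}
There are at most $2^{2d^2}$ choices for $G$; fix one. The lattice $L=G^{-1/2}\Z^d$ is admissible, and $\prod_iR_i=\sqrt{\det G}$ by (P1).

Suppose that $\det G\le\delta$, and let $M,\mu$ be the moments of $V$. By Lemma~\ref{lem:moments} they determine $V^\circ$. They therefore determine $K=\{x:\ip ax\ge0\text{ for all }a\in V^\circ\}$. There are at most $(N+1)^d$ choices for $\mu$. To count the choices for $M$, apply Lemma~\ref{lem:count} with $\tau=\infty$ to $G^{-1/2}MG^{-1/2}$, and note that by \eqref{eq:range}
\[
\prod_{i\le j}R_i^2R_j\le\Bigl(\prod_iR_i\Bigr)^{2d+1}\le\delta^{d+1}.
\]

If $\det G\ge(2d)^d/\delta$, use instead the moments $Q,\nu$ of $U$. They determine $U^\circ$, and hence $K=\cone(U^\circ)$. The vector $\nu$ is determined by the $2d$ integers $\ip\nu{g_k}\in[0,N]$, and the list $(g_k)$ has at most $2^{2d^2}$ possibilities. The product of the profile of $L^\dagger$ is $\sqrt{(2d)^d/\det G}\le\sqrt\delta$. Now apply Lemma~\ref{lem:count} to $L^\dagger$ and $\sigma^{-2}G^{1/2}QG^{1/2}$ as before.
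\end{proof}

The next lemma is where cones differ from general configurations. Its first inequality uses that \emph{every real} solution of the facet inequalities is a nonnegative combination of $V$. Its second inequality is a weak form of the volume bound of B\'ar\'any and F\"uredi~\cite{BF} and Carl and Pajor~\cite{CP}.

\begin{lem}\label{lem:voronoi}
Let $K$ be a standard $2$-level $d$-cone with $|V|=n$, and let $\varphi$ be a linear function with $1\le\varphi\le\kappa$ on $V$. Put $T\coloneqq\conv(V\cup\{0\})$. Then, with $\vol$ denoting Lebesgue measure,
\begin{align}
\det G&\le(2\kappa d)^d\vol(T),\label{eq:inner}\\
\vol(T)&\le\sqrt{\det G}\,\Bigl(\frac{17\sqrt{\log(n+1)}}{d}\Bigr)^d.\label{eq:outer}
\end{align}
Consequently, $\det G\le\bigl(34^2\kappa^2\log(n+1)\bigr)^d$.
\end{lem}

\begin{proof}
Let $s\coloneqq\sum_kg_k$. Each $u\in U$ lies in $\Z^d$ and has $\ip u{g_k}\in\{0,1\}$ for all $k$, so $u\tra Gu=\ip us$. Consider the Voronoi cell of $\Z^d$ for the quadratic form $G$,
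\[
W\coloneqq\{y\in\R^d: 2|a\tra Gy|\le a\tra Ga\text{ for all }a\in\Z^d\}.
\]
It tiles $\R^d$ under $\Z^d$, so it has volume $1$. For $y\in W$ and $u\in U$ we have
\[
\ip u{s\pm2Gy}=u\tra Gu\pm2u\tra Gy\ge0 .
\]
Hence both points $x_\pm\coloneqq s\pm2Gy$ lie in $K$. Write $x_+=\sum_{v\in V}\lambda_vv$ with all $\lambda_v\ge0$. Then
\[
\sum_v\lambda_v\le\varphi(x_+)\le\varphi(x_+)+\varphi(x_-)=2\varphi(s)\le4\kappa d .
\]
Thus $s+2GW\subseteq4\kappa d\,T$, and comparing volumes gives \eqref{eq:inner}.

By Lemma~\ref{lem:G}, the polytope $G^{-1/2}T$ is the convex hull of $n+1\le2^d$ points of the unit ball. Put $r\coloneqq\lceil d/\log(n+1)\rceil$. By Lemma~\ref{lem:maurey}, this polytope is covered by $(n+1)^r\le4^d$ balls of radius $r^{-1/2}$. Its volume is therefore at most $4^d(2\pi e/(dr))^{d/2}$. Since $4\sqrt{2\pi e}<17$, we obtain \eqref{eq:outer}. The last claim follows by substituting \eqref{eq:outer} into \eqref{eq:inner}.
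\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
By Lemma~\ref{lem:standard}, it suffices to count standard cones satisfying the hypothesis of Lemma~\ref{lem:voronoi}. That lemma allows us to take $\delta=(34^2\kappa^2\log(n+1))^d$ in Lemma~\ref{lem:det}. Since $n\ge d$, the resulting bound is $(\kappa\log n)^{O(d^2)}$. For polytopes, apply this in dimension $d+1$ with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Make the $(d+1)$-cone over $P$ standard, with $V$ the set of homogenized vertices. Then $\kappa=1$, and $T$ is a pyramid of lattice height $1$ over $P$, so $\vol(T)=\vol(P)/(d+1)$.

If $\vol(P)\le h^d/d!$, then \eqref{eq:inner} gives $\det G\le h^{O(d)}$. If $\vol(P)\ge h^{-d}$, then \eqref{eq:outer} and $\log(n+1)\le d+1$ give $\det G\ge(2d+2)^{d+1}/h^{O(d)}$. In both cases, Lemma~\ref{lem:det} applies in dimension $d+1$ with $\delta=h^{O(d)}$.
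\end{proof}

\section{Upper bound for 2-level configurations}\label{sec:conf}

For a general configuration we must also specify the lattice $\Z B$. In~\cite{FMP} it is generated by $O(d\log d)$ elements of $B$. We need slightly fewer, so that this step does not affect the leading constant.

\begin{lem}\label{lem:generators}
If $B\subseteq\{0,1\}^d$ spans $\R^d$, then $\Z B$ is generated by $O(d\log d/\log\log d)$ elements of $B$.
\end{lem}

\begin{proof}
Let $\Lambda_0$ be generated by $d$ independent elements of $B$. The group $H\coloneqq\Z B/\Lambda_0$ has order at most $d^d$. For each prime $p$, let $r_p\le d$ be the dimension of $H/pH$ over $\mathbb F_p$, and choose $r_p$ elements of $B$ that span this space.

The chosen elements generate $H$. Otherwise they would lie in a subgroup of some prime index $p$, and such a subgroup contains $pH$. Since $\prod_pp^{r_p}\le|H|$, splitting the primes at $y=\sqrt{\log d}$ gives
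\[
\sum_pr_p\le dy+\frac{d\log d}{\log y}=O\Bigl(\frac{d\log d}{\log\log d}\Bigr).\qedhere
\]
\end{proof}

The following lemma lets us record, in each matrix position, only one of the two moment matrices.

\begin{lem}\label{lem:twosided}
Let $(A,B)$ and $(A',B')$ be $2$-level $d$-configurations with $\Z B=\Z B'$. Suppose that $B,B'$ have moments $(M,\mu),(M',\mu)$, and that $A,A'$ have moments $(Q,\nu),(Q',\nu)$. If $\ip{Q-Q'}{M-M'}=0$ in the trace inner product, then the two configurations are equal.
\end{lem}

\begin{proof}
Let $A_0,B_0,A_0',B_0'$ be the subsets that define the moments. We have $\ip QM=\ip{Q'}{M'}=\ip\nu\mu$. The hypothesis therefore gives
\[
\bigl(\ip Q{M'}-\ip\nu\mu\bigr)+\bigl(\ip{Q'}M-\ip\nu\mu\bigr)=0 .
\]
The two brackets are the sums of $\ip ab^2-\ip ab$ over $A_0\times B_0'$ and over $A_0'\times B_0$. All the products $\ip ab$ are integers, because the lattices agree. So all terms are nonnegative, and hence zero.

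The expression $\ip ab^2-\ip ab$ is bilinear in $(aa\tra,a)$ and $(bb\tra,b)$. It therefore vanishes on $A\times B'$ and on $A'\times B$. Thus $B'\subseteq A^\circ=B$, and likewise $B\subseteq B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
It suffices to count configurations $(A,B)$ with $B\subseteq\{0,1\}^d$. Let $(M,\mu)$ and $(Q,\nu)$ be the moments of $B$ and $A$.

First record the lattice $\Z B$, the vectors $g_1,\dots,g_{2d}$ that define $G=G(B)$, and the vectors $\mu$ and $\nu$. The entries of $\mu$ and the products $\ip\nu{g_k}$ are integers in $[0,N]$. By Lemma~\ref{lem:generators}, these data have
\[
2^{O(d^2\log d/\log\log d)}
\]
possible values. Fix them.

The lattice $L=G^{-1/2}\Z B$ is now fixed and admissible. Apply $G^{-1/2}$ to $B$ and $G^{1/2}$ to $A$, and use an adapted frame of $L$ as coordinates. For $i\le j$, record $M_{ij}$ if $R_iR_j\le\sigma$, and record $Q_{ij}$ otherwise. Two configurations with the same record satisfy $\ip{Q-Q'}{M-M'}=0$, so they are equal by Lemma~\ref{lem:twosided}.

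We count the recorded entries of $M$ by Lemma~\ref{lem:count} for $L$. The remaining positions are those with $(\sigma/R_i)(\sigma/R_j)<\sigma$. So we count the recorded entries of $\sigma^{-2}Q$ by Lemma~\ref{lem:count} for $L^\dagger$, with $\tau$ slightly below $\sigma$ and the order of the indices reversed. The number of records is at most $(\log d)^{O(d^2)}\Pi$, where
\[
\Pi\coloneqq\prod_{\substack{i\le j\\R_iR_j\le\sigma}}R_i^2R_j\ \prod_{\substack{i\le j\\R_iR_j>\sigma}}\frac{\sigma^3}{R_iR_j^2}.
\]
Write $R_i=\sigma^{1/2+x_i}$. Then $x_i\ge x_j$ for $i\le j$, and the two products correspond to $x_i+x_j\le0$ and $x_i+x_j>0$. Checking both cases gives
\[
\log_\sigma\Pi=\sum_{i\le j}\Bigl(\frac32-\frac32|x_i+x_j|+\frac12|x_i-x_j|\Bigr).
\]
We finish with a classical positivity argument. Put $\chi_i(t)\coloneqq\sgn(x_i)$ for $0\le t<|x_i|$, and $\chi_i(t)\coloneqq0$ otherwise. Then $|x_i+x_j|-|x_i-x_j|=2\int_0^\infty\chi_i\chi_j\,dt$, and so
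\[
\sum_{i\le j}\bigl(|x_i+x_j|-|x_i-x_j|\bigr)=\int_0^\infty\Bigl[\Bigl(\sum_i\chi_i\Bigr)^2+\sum_i\chi_i^2\Bigr]dt\ge0 .
\]
Hence $\Pi\le\sigma^{3N/2}=2^{\frac38d^2\log d+O(d^2)}$. All other factors are $2^{o(d^2\log d)}$, which proves the bound for configurations. It passes to cones and polytopes as explained in Section~\ref{sec:prelim}.
\end{proof}

\section{Discussion}

The order of the exponent for the class of all $2$-level polytopes remains open. Theorems~\ref{thm:few} and~\ref{thm:vol} do restrict any family of $2^{\Omega(d^2\log d)}$ inequivalent examples. For some fixed $\varepsilon>0$, almost all of its members would need at least $2^{d^\varepsilon}$ vertices and a volume between $d^{-(1-\varepsilon)d}$ and $d^{-\varepsilon d}$. By Proposition~\ref{prop:lowconf}, configurations reach this order of growth with only $d^2$ vectors in $B$.

We do not know whether Theorem~\ref{thm:few} holds without the dependence on $\kappa$. If it does, it covers all $2$-level polytopes with few facets. The determinant bound of Lemma~\ref{lem:voronoi} does need this dependence. For any invertible $m\times m$ matrix $E$ with $0/1$-entries, the dual of $\{(x,y):x\ge0,\ 0\le y\le Ex\}$ is a $2$-level $2m$-cone with at most $3m$ extreme rays. Among its generators are $2m$ with determinant $\pm\det E$, which can be as large as $m^{\Omega(m)}$.

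Finally, Proposition~\ref{prop:lowconf} and Theorem~\ref{thm:conf} place the logarithm of the number of $2$-level $d$-configurations between $(1/4-o(1))d^2\log d$ and $(3/8+o(1))d^2\log d$. We leave the exact constant as an open problem.

\end{document}
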